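# Synchronization, aging and locking in random balanced networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random neuronal networks with balanced excitation and inhibition are known, from simulations and low-dimensional approximations, to have synchronized stationary or periodic states. We prove this for the full nonlinear network, at any supercritical disorder, once the excitatory–inhibitory structure is strong enough. Generic small perturbations of rest converge exponentially to one pair of equilibria or to one limit cycle. We then show that a large Gaussian network ages before it oscillates. For $1\ll t\ll\sqrt n$, its mean activity switches between two levels at the zeros of a stationary Gaussian process, on the time scale $\sqrt t$. For $t\gg\sqrt n\log^{3/2}n$, it is a square wave whose period is asymptotically distributed as $2\pi(2n\log n)^{1/4}/|\mathcal N|$, with $\mathcal N$ standard normal.

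## I. INTRODUCTION

Many large systems are wired partly by rule and partly at random, and their collective behavior depends on both parts. In cortical circuits each neuron either excites or inhibits, the two kinds of input nearly cancel, and individual synapses vary widely.

García del Molino, Pakdaman, Touboul and Wainrib [1] studied this combination in the rate model of [2],
$$\dot x_i=-x_i+\sum_{j=1}^nJ_{ij}S(x_j),\qquad J=\mu\mathbf 1m^T+\sigma\xi. \tag{1}$$
The unit vector $m$ carries the structure and the matrix $\xi$ carries the disorder. Balance means $m^T\mathbf 1=0$ and $\xi\mathbf 1=0$, and it makes the spectrum of $J$ independent of $\mu$ [3]. The authors of [1] dropped the terms that are nonlinear in the deviations from the mean and kept only the leading eigenvalue $\lambda=\alpha+i\beta$ of $\xi$. They found a pitchfork or Hopf bifurcation to synchronized states at $\sigma\alpha=1$, and they raised the question of the behavior at large $n$.

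The closest later work is that of Landau and Sompolinsky [4]. They linearized around the mean at large $\mu$, expressed the modes through the time integral of the gain, and deduced that a periodic state must have period $2\pi\alpha/\beta$. That formula and the use of the integrated gain are theirs. The integrated gain also governs synchronization by an external input [6]. Hayakawa and Fukai [5] developed a stochastic mean-field theory, observed irregular switching of the mean, and argued that regular states at fixed $\mu$ are finite-size effects. To our knowledge, none of these works proves existence, uniqueness or stability of the cycle away from the bifurcation, even for the reduced model.

In this article we prove all three for Eq. (1) itself, with a threshold on $\mu$ that is polynomial in $n$ for Gaussian disorder. We also find the law of the period and describe the long transient that precedes the oscillation. The transient involves a Bessel covariance known for linear dynamics at $n=\infty$ [7,8]. We control it up to times $o(\sqrt n)$ and carry it over to the nonlinear network.

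## II. RESULTS

Let $S$ be odd and $C^3$, with $g=S'>0$ and $g(0)=1$. We assume that $q=1/g$ is convex and nonconstant, and that $\log q$ has bounded first and second derivatives. Examples are $\tanh$ and $\arctan$.

Let $P$ be the orthogonal projection on $H=\mathbf 1^\perp$, and set
$$z=\mathbf 1^Tx/n,\qquad y=Px,\qquad u=\mu y,\qquad X=(z,u).$$
Define $A=P\xi|_H$, which has the same nonzero eigenvalues as $\xi$, and
$$B(z,u)=(m^Tu/\sigma,\;Au).$$

We assume that $A$ has a simple eigenvalue $\lambda=\alpha+i\beta$ with $\beta\ge0$ and $\sigma\alpha>1$. All eigenvalues other than $\lambda,\bar\lambda$ must have real part less than $\alpha$, and the eigenvector $\mathbf e$ of $\lambda$ must satisfy $m^T\mathbf e\neq0$. With the normalization $m^T\mathbf e=\sigma\lambda$, the vector $E=(1,\mathbf e)$ satisfies $BE=\lambda E$. Every state decomposes as
$$X=\operatorname{Re}(c(X)E)+\Pi X,$$
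where $\Pi$ is the spectral projection of $B$ on its other eigenvalues. The amplitude $c$ is real when $\beta=0$.

Choose $0<\delta\le\alpha-1/\sigma$ and $K$ such that
$$|E|,\ \|c\|,\ \delta^{-1}\le K,\qquad \beta^{-1}\le K\ \text{ if }\beta>0,\qquad \|e^{\tau B}\Pi\|\le Ke^{(\alpha-\delta)\tau}\quad(\tau\ge0). \tag{2}$$
Such a choice always exists. Let $\Phi(\tau)$ be the $z$-component of $e^{\tau B}X(0)$. A nonzero initial state is called *$K$-generic* if
$$|c(X(0))|\ge \frac{|X(0)|}K,\qquad \max_{\tau\le s\le\tau+1}e^{-\alpha s}|\Phi(s)|\ge\frac{|X(0)|}K\quad\text{for all }\tau\ge0. \tag{3}$$
Every state with $c(X(0))\neq0$ is $K$-generic for large $K$. Indeed, $\Phi$ is analytic and $e^{-\alpha s}\Phi(s)=\operatorname{Re}(ce^{i\beta s})+o(1)$.

**Theorem 1.** *Suppose $\sigma+\|\xi\|\le\Lambda$. There is an absolute constant $p$, and there are constants $C,K_0$ depending only on $S$ and $\Lambda$, such that the following holds for $K\ge K_0$ and $\mu\ge K^p$. All $K$-generic solutions with $|X(0)|\le\mu K^{-p}$ converge to the same asymptotically stable set $\mathcal A$.*

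*(i) If $\beta=0$, then $\mathcal A$ is a pair of opposite equilibria, at which $|\sigma\alpha S'(z)-1|\le K^p/\mu$.*

*(ii) If $\beta>0$, then $\mathcal A$ is a periodic orbit on which $z$ changes sign exactly twice per period. Its period satisfies $|T\beta/(2\pi\alpha)-1|\le K^p/\mu$.*

*For $t\ge t_0=C\delta^{-1}(\log K+|\log|X(0)||)$,*
$$\max_i|x_i-z|\le K^{10}/\mu,\qquad \operatorname{dist}(X,\mathcal A)\le e^{-\delta(t-t_0)/(16\alpha)}.$$

The theorem is deterministic, so it applies to dense, sparse and small-world matrices alike. If $z(0)=0$, the conditions on the initial state do not involve $\mu$.

The proof also covers $\mu=\infty$, meaning the system $\dot X=-X+\sigma g(z)BX$, which contains the reduced models of [1]. For every $\sigma\alpha>1$, all its orbits with $c\ne0$ therefore converge to one pair of equilibria, or to one cycle of period exactly $2\pi\alpha/\beta$.

We now turn to the Gaussian network. Let $n$ be even, $m_i=\pm n^{-1/2}$, and $\xi=\Xi P/\sqrt{n-1}$, where $\Xi$ has independent standard normal entries. Let $x(0)=\zeta/\mu$, with $\zeta$ an independent standard Gaussian vector of $H$. Fix $\sigma>1$ and define $z_*>0$ by $\sigma S'(z_*)=1$.

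We say that a sequence of random functions *follows* $G$ if it can be coupled with $G$ so that, almost surely, two things happen. The zeros converge locally, in number and position, to those of $G$. Away from these zeros, the functions converge locally uniformly to $z_*\operatorname{sign}G$.

**Theorem 2.** *There are an absolute constant $p'$ and a constant $C'=C'(S,\sigma)$ such that the following holds as $n\to\infty$.*

*(a) Locking. Let $\mu\ge n^{p'}$. With probability tending to one, the solution converges to a cycle as in Theorem 1(ii), and*
$$\frac{T}{(2n\log n)^{1/4}}\Longrightarrow\frac{2\pi}{|\mathcal N|}.$$
*If $t_n\gg\sqrt n\log^{3/2}n$, there are random times $t_n'\in[t_n,t_n+2T]$ such that $s\mapsto z(t_n'+sT)$ follows $\cos2\pi s$.*

*(b) Aging. Let $t_n\to\infty$, $t_n=o(\sqrt n)$ and $\mu\ge\min(n^{p'},e^{C't_n})$. Then $s\mapsto z(t_n+s\sqrt{t_n})$ follows the centered stationary Gaussian process $G$ with covariance*
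$$\mathbb E\,G(s)G(s')=e^{-(s-s')^2/4}.$$
*The standard deviation $|y|/\sqrt n$ tends to zero in probability, uniformly on $[0,2t_n]$.*

The condition $\mu\ge e^{C't_n}$ does not involve $n$. Aging therefore occurs however slowly $\mu$ diverges.

## III. REDUCED MODEL

This section proves Theorem 1. Constants $C$ depend only on $S$ and $\Lambda$, exponents in $K^{O(1)}$ are absolute, and $K$ is large.

### Exact equations

Write $S(z+y_i)=S(z)+g(z)[y_i+\psi(z,y_i)]$, where
$$\psi(z,\eta)=\int_0^\eta\Big(\frac{g(z+s)}{g(z)}-1\Big)ds.$$
For $|\eta|\le1$, the assumptions on $\log q$ give $|\psi|+|\partial_z\psi|\le C\eta^2$ and $|\partial_\eta\psi|\le C|\eta|$, uniformly in $z$.

Set $\Psi_i=\mu\psi(z,u_i/\mu)$ and $b=\xi^T\mathbf 1/n$. Balance removes the term $S(z)\mathbf 1$ from Eq. (1). We use the time $\tau=\sigma\int_0^tg(z)\,dt$ and denote $d/d\tau$ by a prime on functions of time. Then
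$$X'=\Big(B-\frac{q(z)}\sigma\Big)X+R(X),\qquad t'=\frac{q(z)}\sigma, \tag{4}$$
with $R=\big(m^T\Psi/\sigma+b^T(u+\Psi)/\mu,\;P\xi\Psi\big)$. For $|X|\le\mu$,
$$|R|\le C(1+|X|)|X|/\mu,\qquad \|DR\|\le C(1+|X|)^2/\mu. \tag{5}$$

Introduce coordinates $(\phi,v,r)$ by $c(X)=e^{i\phi}/r$ and $\Pi X=v/r$. Then $z=h/r$, where $h=\cos\phi+v_z$ and $v_z$ is the $z$-component of $v$. With $\Theta=c(R)/c(X)$ and $f=r\Pi R-v\operatorname{Re}\Theta$, Eq. (4) becomes
$$\begin{aligned}\phi'&=\beta+\operatorname{Im}\Theta,\\ v'&=(B-\alpha)v+f,\\ r'&=-(\alpha+\operatorname{Re}\Theta)\,r+\sigma^{-1}r\,q(h/r).\end{aligned} \tag{6}$$
When $\beta=0$, the angle $\phi\in\{0,\pi\}$ is constant.

We use the inverse amplitude $r$ because convexity of $q$ gives
$$\partial_r\big[r\,q(h/r)\big]=q(z)-z\frac{dq}{dz}\le q(0)=1. \tag{7}$$
Apart from the error terms, the equation for $r$ thus contracts at rate $\alpha-1/\sigma$ everywhere, even while the mean changes sign. Convexity also gives $q(z)\ge|z|/C$.

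On the range of $\Pi$ we use the norm $|v|_*=\sup_{s\ge0}e^{-(\alpha-\delta)s}|e^{sB}v|$. It satisfies $|v|\le|v|_*$, $|\Pi X|_*\le K|X|$ and $|e^{s(B-\alpha)}v|_*\le e^{-\delta s}|v|_*$.

### Confinement

Let
$$\mathcal D=\{|v|_*\le3K^2,\ \ K^{-7}\le r\le K^4,\ \ q(h/r)\le K^{10}\}.$$
For fixed $\phi$, this set is convex in $(v,r)$.

**Lemma 1.** *Under the hypotheses of Theorem 1 with $p\ge21$, for all $\tau\ge0$,*
$$|\Theta|+|f|_*\le K^{-6},\qquad |v|_*\le K^2e^{-\delta\tau}+K^{-5},\qquad |X|\le CK^8+CK^3|X(0)|. \tag{8}$$
*For $\tau\ge\tau_0=2+2\delta^{-1}\log^+r(0)$, the solution stays in a compact subset of the interior of $\mathcal D$.*

*Proof.* Eqs. (2) and (3) give $1/K\le r(0)|X(0)|\le K$ and $|v(0)|_*\le K^2$. Consider the maximal interval on which $r<\infty$, $|v|_*<3K^2$ and $1+|X|<\mu K^{-12}$. On it $r|X|\le4K^2$, so Eq. (5) gives $r|R|\le CK^{-10}$. The first two bounds in Eq. (8) follow, as does $|h|+|h'|\le CK^2$.

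We claim that $\max|h|\ge K^{-2}/2$ on every window $[\tau,\tau+1]$.

- For $\tau\le K^2$, compare $h$ with its value when $R=0$, namely $r(0)e^{-\alpha s}\Phi(s)$. They differ by at most $K^{-6}(s+K)\le2K^{-4}$, so Eq. (3) gives the claim.
- For $\tau\ge K^2$, we have $|v|\le K^{-2}$. Either $|\cos\phi|=1$ throughout, or $\phi$ advances by at least $1/(2K)$ in the window. Hence $\max|\cos\phi|\ge1/(5K)$, which gives the claim.

Together with the bound on $h'$, this yields $\int_\tau^{\tau+1}|h|\ge K^{-6}/C$.

Eq. (6) implies $r'\ge-Cr+|h|/C$. Thus $r\ge r(0)/C$ for $\tau\le1$, and $r\ge K^{-6}/C$ for $\tau\ge1$. This proves the third bound in Eq. (8), and it shows $|X|\le CK^8$ for $\tau\ge1$.

If $r\ge K^4/2$, then $q(z)\le1+CK^{-2}$ and so $r'\le-\delta r/2$. Hence $r$ stays finite, and $r\le K^4/2$ after $\tau_0$. None of the three conditions defining our interval can now fail, so the interval is $[0,\infty)$.

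Finally, for $\tau\ge1$, Eq. (4) gives $|z|'\le-|z|q(z)/\sigma+CK^8$. When $q(z)\ge K^9$ we have $|z|\ge1$, and therefore $|z|'\le-K^9|z|/C$. Since $|z|\le CK^8$ at $\tau=1$, it follows that $q(z)\le K^9$ for all $\tau\ge2$. ∎

### Contraction

Take $s=\phi/\beta$ as the independent variable if $\beta>0$, and $s=\tau$ if $\beta=0$. In $\mathcal D$, the quantities $X$, $q(z)$, $dq/dz$ and the derivatives of $X$ in $(v,r)$ are all $K^{O(1)}$. By Eq. (5), $(v,r)$ therefore obeys Eq. (6) with $\Theta=f=0$, up to a perturbation whose size and Lipschitz constant in $(v,r)$ are at most $\varepsilon=K^{O(1)}/\mu$.

Compare two solutions in $\mathcal D$ at equal $s$ and equal $\phi$. We use Eq. (7), the convexity of $\mathcal D$, and $|dq/dz|\le Cq$. The upper right derivatives in $s$ then satisfy
$$\begin{aligned}D|\Delta v|_*&\le-\delta|\Delta v|_*+\varepsilon(|\Delta v|_*+|\Delta r|),\\ D|\Delta r|&\le-\delta|\Delta r|+K^{11}|\Delta v|_*+\varepsilon(|\Delta v|_*+|\Delta r|).\end{aligned}$$
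Set $V=|\Delta r|+2K^{12}|\Delta v|_*$. Since $\delta\ge1/K$, for $p$ large enough
$$DV\le(-\delta/2+3K^{12}\varepsilon)V\le-\delta V/4. \tag{9}$$

In situation (i) the equation is autonomous. Applying Eq. (9) to a solution and its time translates shows that it converges to an equilibrium. This equilibrium is unique in $\mathcal D$ for each of $\phi=0,\pi$. The two are opposite because $S$ is odd, and $r'=0$ gives $q(z)=\sigma(\alpha+\Theta)$.

In situation (ii) the equation is $2\pi/\beta$-periodic in $s$. Applying Eq. (9) to a solution and its translate by one period shows that it converges to a periodic solution, which is unique in $\mathcal D$. On it, Eq. (8) gives $h=\cos\phi+O(K^{-5})$ and $h'=-\beta\sin\phi+O(K^{-5})$. So $z$ has exactly two zeros per turn, both simple.

In both situations the limit is interior to $\mathcal D$, so Eq. (9) makes it asymptotically stable.

To return to physical time, note that Eqs. (4) and (6) give
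$$t'=(\log r)'+\alpha+\operatorname{Re}\Theta. \tag{10}$$
Over one turn, $T=\int(\alpha+\operatorname{Re}\Theta)\,d\tau$ and $2\pi=\int(\beta+\operatorname{Im}\Theta)\,d\tau$. Since $|\Theta|\le K^{O(1)}/\mu$, this proves the formula for the period.

Eq. (10) also shows that $t(\tau_0)\le t_0$. After $\tau_0$, it gives $\Delta t\le2\alpha\Delta\tau+11\log K\le4\alpha\Delta s+11\log K$. Eq. (9) now gives the stated rate, the prefactor $K^{O(1)}$ being absorbed in $t_0$. Finally, $|y|\le|X|/\mu\le4K^9/\mu$ in $\mathcal D$. This proves Theorem 1. ∎

## IV. LARGE NETWORKS

This section proves Theorem 2. Here $A$ is a real Ginibre matrix of size $d=n-1$ and entry variance $1/d$. "With high probability" (w.h.p.) means with probability tending to one. In particular, $\|\xi\|\le3$ w.h.p., and we take $\Lambda=\sigma+3$.

### The stability exponent

We use the following published result ([9]; [10], Theorem 2; and [11] for real eigenvalues). Set $\gamma=\frac12[\log d-5\log\log d-\log(2\pi^4)]$, and write the eigenvalues in the upper half-plane as
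$$1+\sqrt{\frac\gamma{4d}}+\frac{a_1}{\sqrt{4\gamma d}}+\frac{ia_2}{(\gamma d)^{1/4}}.$$
On each region where $a_1$ is bounded below, the points $(a_1,a_2)$ converge to a Poisson process of intensity $\pi^{-1/2}e^{-a_1-a_2^2}$ on $a_2>0$. W.h.p. no real eigenvalue lies in such a region.

Let $2\delta$ be the gap between $\alpha$ and the next real part. It follows that $\beta>0$ w.h.p., and that
$$\alpha-1=O_{\mathbb P}\Big(\sqrt{\tfrac{\log n}n}\Big),\qquad(\gamma d)^{1/4}\beta\Longrightarrow\frac{|\mathcal N|}{\sqrt2},\qquad 2\delta\sqrt{4\gamma d}\Longrightarrow\mathrm{Exp}(1). \tag{11}$$

**Lemma 2.** *W.h.p., Eqs. (2) and (3) hold with $K=n^{O(1)}$.*

*Proof.* By Eq. (11), we may assume $\beta,\delta\ge1/n$ and $\delta\le\alpha-1/\sigma$.

For $\omega\in\mathbb C$, the norm of row $j$ of $(\omega-A)^{-1}$ is the inverse of the distance from column $j$ of $\omega-A$ to the span of the other columns. Given those columns, this distance is the modulus of a Gaussian variable whose real or imaginary part has variance at least $1/(2d)$. Hence $\mathbb E\|(\omega-A)^{-1}\|^{1/2}\le Cn^{5/4}$.

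W.h.p., the integral of $\|(\omega-A)^{-1}\|^{1/2}$ over $|\omega|\le5$ is therefore at most $n^{4/3}$. This function is subharmonic off the spectrum. So $\|(\omega-A)^{-1}\|\le n^7$ at every $|\omega|\le4$ whose distance to the spectrum is at least $1/(2n)$.

The resolvent of $B$ is then $O(n^7)$ on the circle $|\omega-\lambda|=1/(2n)$ and on the boundary of $\{|\omega|\le4,\ \operatorname{Re}\omega\le\alpha-\delta\}$. Cauchy's formula on these contours bounds $\|c\|$ (as $|E|\ge1$) and $e^{\tau B}\Pi$. Orthogonal invariance of $A$ gives $|m^T\mathbf e|\ge|\mathbf e|/n$ w.h.p., so $|\mathbf e|\le Cn$. This proves Eq. (2).

Now condition on $A$. We have $X(0)=(0,\zeta)$, and $1\le|\zeta|\le n$ w.h.p. Since $B(1,0)=0$, we have $c(0,\operatorname{Re}\mathbf e)=1$. The restriction of $c$ to $H$ thus has norm at least $1/(Cn)$, and $|c(X(0))|\ge n^{-2}$ w.h.p.

Next, $\Phi(j)$ is a linear form in $\zeta$ whose value at $\mathbf e$ is $e^{\lambda j}-1$. For $j\ge1$, its standard deviation is at least $e^{\alpha j}/(Cn)$. A union bound gives $e^{-\alpha j}|\Phi(j)|\ge n^{-4}$ w.h.p. for all integers $1\le j\le n^2+1$. For $s\ge n^2$,
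$$e^{-\alpha s}\Phi(s)=\operatorname{Re}(ce^{i\beta s})+O(n^{O(1)}e^{-n}),$$
whose modulus reaches $n^{-3}/C$ in every unit window. This proves Eq. (3). ∎

Theorem 1 therefore applies when $\mu\ge n^{p'}$, with $T=(1+o(1))2\pi\alpha/\beta$. Since $4\gamma d\sim2n\log n$, Eq. (11) gives the law of $T$.

### The two levels

**Lemma 3.** *Suppose $z\neq0$ and $z'=z(\kappa-q(z)/\sigma)$ on $\tau$-intervals of length $\ell_n\to\infty$, with $\kappa\to1$ uniformly. If $\log^+(1/|z|)=o(\ell_n)$ at the left endpoint, then $|z|\to z_*$ at the right endpoint.*

*Proof.* The variable $w=1/|z|$ obeys $w'=-\kappa w+wq(1/w)/\sigma$. By Eq. (7), the right side has $w$-derivative at most $-(1-1/\sigma)/2$ for large $n$. At $w=1/z_*$ it equals $(1-\kappa)/z_*$. Gronwall's inequality concludes. ∎

We can now finish part (a). By Eqs. (10) and (11), $\delta\tau/\log n\to\infty$ in probability at times $t\ge t_n/2$. By Lemma 1, the solution is then in $\mathcal D$, with $h=\cos\phi+O(K^{-5})$ and $h'=-\beta\sin\phi+O(K^{-4})$.

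Let $t_n'$ be the first time after $t_n$ at which $\phi\in2\pi\mathbb Z$. Since $\beta\log n\to0$, Eq. (10) gives $\phi(t_n'+sT)-\phi(t_n')\to2\pi s$ locally uniformly. The zeros therefore converge. Away from them, Lemma 3 applies with $\kappa=\alpha+\operatorname{Re}\Theta+h'/h$ and $\ell_n=\log^2n$, because $1/|z|=r/|h|\le n^{O(1)}$. This proves (a).

### The linear response before $\sqrt n$

For our initial state,
$$\sigma\Phi(\tau)=\sum_{k\ge0}\frac{\tau^{k+1}}{(k+1)!}\,m^TA^k\zeta. \tag{12}$$

**Lemma 4.** *Let $N=o(\sqrt n)$. There are independent standard normal variables $\nu_0,\dots,\nu_N$ and an event $\mathcal E$ of high probability such that, uniformly in $a\in\mathbb C^{N+1}$,*
$$\mathbb E\Big[1_{\mathcal E}\Big|\sum_{k\le N}a_k(m^TA^k\zeta-\nu_k)\Big|^2\Big]\le o(1)\sum_{k\le N}|a_k|^2.$$

*Proof.* Orthonormalize $m,A^Tm,(A^T)^2m,\dots$ into a basis $\mathbf f_0,\mathbf f_1,\dots$. Each $A^T\mathbf f_k$ is a fresh Gaussian vector given the preceding ones. In this basis $A^T$ is therefore upper Hessenberg with independent entries. They are $\mathcal N(0,1/d)$ on and above the diagonal, and $l_k\sim\chi_{d-1-k}/\sqrt d$ just below it.

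Set $\nu_k=\mathbf f_k^T\zeta$ and $L_k=l_0\cdots l_{k-1}$. The variables $\log l_k$, $k\le N$, have mean $O(N/d)$ and variance $O(1/d)$. By Kolmogorov's inequality, the event $\mathcal E=\{\max_{k\le N}|L_k-1|\le\eta_n\}$ has high probability for some $\eta_n\to0$. Condition on the $l_k$ in this event.

Expand $(A^T)^km$ over paths of $k$ steps from site $0$. Each step either climbs from $i$ to $i+1$ with weight $l_i$, or jumps to a site $i'\le i$ with a Gaussian weight. Then $(A^T)^km=L_k\mathbf f_k+\epsilon_k$, where $\epsilon_k$ collects the paths with at least one jump.

By Wick's formula, $\mathbb E\,\epsilon_k^T\epsilon_{k'}$ is a sum of nonnegative terms. Each term is a pair of paths with a common endpoint, together with a pairing of their $2j$ jumps. Paired jumps have the same source and the same target. There are $2j+2$ climbing runs, each of weight $L_{i'}/L_i\le2$, so the term is at most $2^{2j+2}d^{-j}$.

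Fix $k$ and let $k'\le N$ vary. Concatenate the two paths, and record:

- the number of jumps in the first path;
- the pairing;
- the time and target of the earlier jump of each pair.

These data determine the term. The later jump of a pair must occur when the current run reaches the known source. The first path stops after $k$ steps, and the second stops when its last run reaches the endpoint of the first. The number of terms is therefore at most
$$2j\,(2j-1)!!\binom{2N}jN^j\le2j(4N^2)^j.$$
Consequently
$$\sum_{k'\le N}\mathbb E\,\epsilon_k^T\epsilon_{k'}\le\sum_{j\ge1}8j(16N^2/d)^j=o(1).$$
The matrix $(\mathbb E\,\epsilon_k^T\epsilon_{k'})$ is symmetric with nonnegative entries, so its norm is $o(1)$. Averaging over $\zeta$ finishes the proof. ∎

Take $N=\lceil40t_n\rceil$. When $\|A\|\le3$, we have $\mathbb E[\,|m^TA^k\zeta|\mid A]\le3^k$. The terms $k>N$ of Eq. (12) then contribute $O_{\mathbb P}(2^{-N})$, uniformly for $|\tau|\le2t_n$. Define
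$$Z_n(s)=(4\pi t_n)^{1/4}\sigma e^{-\tau}\Phi(\tau),\qquad\tau=t_n+s\sqrt{t_n}.$$

Replacing $m^TA^k\zeta$ by independent standard normals gives a Gaussian process. For $\tau_i=t_n+s_i\sqrt{t_n}$, its covariance is
$$\sqrt{4\pi t_n}\,e^{-\tau_1-\tau_2}\big[I_0(2\sqrt{\tau_1\tau_2})-1\big]\longrightarrow e^{-(s_1-s_2)^2/4},$$
because $I_0(x)\sim e^x/\sqrt{2\pi x}$.

For complex $s$, the sum of the squared moduli of its coefficients is at most $\sqrt{4\pi t_n}\,e^{-2\operatorname{Re}\tau}I_0(2|\tau|)$, which is locally bounded. Lemma 4 and Cauchy's estimates then give tightness, and hence
$$Z_n\Longrightarrow G\ \text{ in }C^1_{\rm loc},\qquad\sup_{0\le\tau\le2t_n}e^{-\tau}|\Phi(\tau)|\le t_n\ \text{ w.h.p.} \tag{13}$$
The second statement uses $\max_{k\le N}|m^TA^k\zeta|=O_{\mathbb P}(\sqrt N)$, which also follows from Lemma 4.

### Return to the nonlinear network

Set $\tilde\Phi=e^tz$, viewed as a function of $\tau$. When $R=0$ it equals $\Phi$.

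**Lemma 5.** *Under the hypotheses of Theorem 2(b), w.h.p.,*
$$|\tilde\Phi-\Phi|+|\tilde\Phi'-\Phi'|\le e^\tau/t_n\qquad\text{as long as }\max(t,\tau)\le2t_n. \tag{14}$$
*Moreover, $\sup_{t\le2t_n}|y|/\sqrt n\to0$ in probability.*

*Proof when $\mu\ge n^{p'}$.* By Eqs. (4), (5) and (8), $Y=e^tX$ satisfies $|Y'-BY|\le K^{O(1)}|Y|/\mu$. Also $\|e^{\tau B}\|\le2K^2e^{\alpha\tau}$. Gronwall's inequality bounds the left side of Eq. (14) by $K^{O(1)}e^{\alpha\tau}/\mu$. By Eq. (11), $e^{\alpha\tau}\le ne^\tau$ w.h.p. in this range, so a large $p'$ suffices. The bound on $y$ follows from Eq. (8).

*Proof when $\mu\ge e^{C't_n}$.* Let $\bar t=2t_n$ and $M_0=e^{4\sigma\bar t}$. The letter $M$ denotes quantities of the form $e^{C\bar t}$, with $C$ independent of $C'$.

Given $A$ with $\|A\|\le3$, the coordinates of $A^k\zeta$ and the number $m^TA^k\zeta$ are centered Gaussians of standard deviation at most $3^k$. Summing the exponential series and applying Markov's inequality gives, w.h.p.,
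$$|\zeta|\le2\sqrt n,\qquad\|e^{\tau A}\zeta\|_4\le M_0n^{1/4},\qquad\sigma|\Phi'(\tau)|\le M_0\qquad(\tau\le\sigma\bar t).$$

Let $F(\theta,u)_i=\mu[S(\theta+u_i/\mu)-S(\theta)]$. Eq. (1) reads
$$\dot z=-z+(m+\sigma b/\mu)^TF(z,u),\qquad\dot u=-u+\sigma P\xi F(z,u).$$
The map $F$ is $1$-Lipschitz in $u$. It also satisfies $|F|\le|u|$, $|\partial_\theta F|\le C|u|$ and $|F-g(\theta)u|\le C\|u\|_4^2/\mu$. In particular $|u|\le M\sqrt n$, which gives the bound on $y$.

The mean $z$ depends on $m$, so we estimate the error uniformly over all paths it could take. Let $\mathcal L$ be the set of $3M_0$-Lipschitz functions $\theta$ on $[0,\bar t]$ with $\theta(0)=0$. Let $u^\theta$ solve the equation for $u$ with $\theta$ in place of $z$. Its linear counterpart is
$$\bar u^\theta=e^{-t}\exp\Big(\sigma A\int_0^tg(\theta)\Big)\zeta.$$
The error
$$W^\theta(t)=n^{-1/2}\big[F(\theta,u^\theta)-g(\theta)\bar u^\theta\big]$$
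does not depend on $m$. Gronwall's inequality gives
$$|W^\theta(t)|\le M/\mu,\qquad|W^{\theta_1}(t_1)-W^{\theta_2}(t_2)|\le M(\|\theta_1-\theta_2\|_\infty+|t_1-t_2|).$$
By the standard covering bound for Lipschitz functions, these vectors can be covered by $e^{M/\eta}$ balls of radius $\eta$.

The law of $(\xi,\zeta)$ is invariant under permutations of the neurons. We may therefore pair each positive entry of $m$ with a negative one, and swap the pairs independently at random, without changing the probability of Eq. (14). Then $W\mapsto\sqrt n\,m^TW$ is a sub-Gaussian process for the Euclidean distance. Dudley's inequality [12] bounds its expected supremum over our set by
$$C\int_0^{2M/\mu}\sqrt{M/\eta}\,d\eta\le M\mu^{-1/2}.$$

Since $|b|\le3/\sqrt n$, we conclude that w.h.p., as long as $z$ is $3M_0$-Lipschitz,
$$\dot z=-z+\sigma g(z)e^{-t}\Phi'(\tau)+\rho(t),\qquad|\rho|\le M\mu^{-1/2}\le\tfrac14 .$$
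This gives $|z|\le M_0+1$ and $|\dot z|<3M_0$, so by continuity the equation holds up to $\bar t$.

It also gives $q(z)\le2M_0$. Indeed, at that level $|z|\ge1$ and $d|z|/dt\le-1+\frac12+\frac14<0$. Finally,
$$\tilde\Phi'-\Phi'=e^t\rho\,q(z)/\sigma=O(M\mu^{-1/2}).$$
A large $C'$ yields Eq. (14). ∎

We can now finish part (b). By Skorokhod's theorem, we may assume that the convergence in Eq. (13) is almost sure and that the high-probability bounds hold for all large $n$. The zeros of $G$ are almost surely simple, by Bulinskaya's lemma [13].

We first compare the two clocks. Eqs. (13) and (14) give $|z|\le2t_ne^{\tau-t}$. Whenever $t-\tau\ge\log(2t_n/z_*)$, we thus have $|z|\le z_*$ and $t'\le1$. Hence $t\le\tau+C\log t_n$, and Eq. (14) holds for all $\tau\le3t_n/2$.

Let $\tilde Z_n$ be defined like $Z_n$, with $\tilde\Phi$ in place of $\Phi$. Eq. (14) shows that $\tilde Z_n\to G$ in $C^1_{\rm loc}$. Its zeros, which are those of $z$, therefore converge to those of $G$.

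For the reverse comparison of the clocks, use $(e^t)'=e^tq(z)/\sigma\ge|\tilde\Phi|/C$. Near any $s$ with $G(s)\neq0$, we have $|\tilde\Phi|\ge e^\tau/t_n$ for large $n$, and so $t\ge\tau-C\log t_n$. Since $t(\tau)$ is increasing,
$$\frac{t(t_n+s\sqrt{t_n})-t_n}{\sqrt{t_n}}\to s\quad\text{locally uniformly.}$$

On compact sets where $G\neq0$, we have $z'/z=\kappa-q(z)/\sigma$ with $\kappa=\tilde\Phi'/\tilde\Phi=1+O(t_n^{-1/2})$. There $1/|z|=e^t/|\tilde\Phi|$ is at most a power of $t_n$. Lemma 3 with $\ell_n=t_n^{1/4}$ gives $z\to z_*\operatorname{sign}G$. This proves Theorem 2. ∎

## V. DISCUSSION

The transition described in [1] holds for the full network and at any distance above the bifurcation, provided the structure is strong enough. The mechanism is the contraction in Eq. (7), which comes from convexity of the inverse gain.

In a large Gaussian network, the leading eigenvalue describes only the last stage of the dynamics. Before that, the network is already synchronized, but it switches irregularly and ever more slowly. By Rice's formula [13], the limiting switching rate at age $t$ is $1/(\pi\sqrt{2t})$. The probability that the mean has the same sign at times $t$ and $t+s\sqrt t$ tends to
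$$\frac12+\frac1\pi\arcsin e^{-s^2/4}.$$
These laws do not depend on $\sigma$, $\mu$ or $S$, which affect only the level $z_*$.

The final state is oscillatory with probability tending to one, as the simulations of [1] suggested. Its period grows like $(n\log n)^{1/4}$. It remains random in the limit, with a heavy-tailed law of infinite mean.

Several questions are left open. The exponents $p$ and $p'$ are not optimized, and the true threshold on $\mu$ is presumably much lower. We do not treat moderate $\mu$, where chaos is reported [4,5], or initial states whose dispersion is of order one. Theorem 2 is limited to Gaussian disorder. It also leaves a logarithmic window between aging and locking. We expect, without proof, that the crossover occurs at the inverse spectral gap, $t\asymp\sqrt{n\log n}$.
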